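\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Correlations between class numbers]{On correlations between class numbers: longer shifts and a secondary term}
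\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for $\sum_{n\leq X}h(-n)h(-n-l)$ over fundamental discriminants, with no restriction modulo $8$. For fixed $l$ the error term is $O(X^{11/7+\ve})$, and we save $X^{1/3-\ve}$ uniformly for $l\leq X^2$. A power saving persists for $l\leq X^{5.0005}$, and the range in which it persists is exactly the range in which square-free numbers are well distributed in short intervals. For Hurwitz class numbers we allow $l$ to be any fixed power of $X$, and we establish the secondary term of order $X^{3/2}$ conjectured by Walker, with an error $O(X^{4/3+\ve})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $h(-n)$ be the class number of the imaginary quadratic field of discriminant $-n$. Its moments are well understood, see \cite{Wo,GS}. Much less is known about its correlations under an additive shift, which are the subject of this paper.

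Let $\cF$ be the set of $n\geq1$ for which $-n$ is a fundamental discriminant. Thus $n\in\cF$ if and only if $n$ is divisible by the square of no odd prime and lies in one of the classes
\[
\Omega=\{3,4,7,8,11,15\}\pmod{16}.
\]
Given an integer $l\geq0$, call $\nu\bmod 16$ \emph{admissible} if $\nu,\nu+l\in\Omega$, and put
\[
D_\nu(X,l)=\sum_{\substack{n\leq X,\ n\equiv\nu\ (16)\\ n,\,n+l\in\cF}}h(-n)h(-n-l).
\]
Throughout the paper we write
\[
Y=X+l,\qquad I(X,l)=\int_0^X\sqrt{x(x+l)}\,dx\asymp X^{3/2}Y^{1/2}.
\]
Kumaraswamy \cite[Theorem 1.1]{K} evaluated the sum of $D_\nu(X,l)$ over those $\nu$ for which neither discriminant is $1\bmod 8$. For $l\geq1$ his error term is $O(X^{3/2-1/30}Y^{1/2+1/60+\ve})$. This is $O(X^{119/60+\ve})$ for fixed $l$, and is non-trivial for $l\leq X^{2-\ve}$. Our first result removes the congruence restriction and sharpens the error term. With $\beta_p(n)=(1-(\frac{-n}p)p^{-1})^{-1}$, let
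\begin{equation}\label{eq:const}
\fc_\nu(l)=\frac{\beta_2(\nu)\beta_2(\nu+l)}{16\pi^2}\prod_{p>2}\frac1{p^2}\sum_{\substack{n\bmod p^2\\ p^2\nmid n,\ p^2\nmid n+l}}\beta_p(n)\beta_p(n+l).
\end{equation}
The factor at $p$ is $1+O(p^{-2})$ and is bounded away from zero, so $\fc_\nu(l)\asymp1$ uniformly in $l$.

\begin{theorem}\label{thm1}
Let $0\leq l\leq X^2$ and let $\nu$ be admissible. For all $\ve>0$ we have
\[
D_\nu(X,l)=\fc_\nu(l)I(X,l)+O_\ve\big(X^{7/6+\ve}Y^{1/2}\big).
\]
If $l\leq X^{3/8}$, the error term may be replaced by $O_\ve(X^{11/7+\ve}(l+1)^{1/7})$.
\end{theorem}

One would like an asymptotic formula when $l$ is an arbitrary power of $X$. The next result identifies the only obstruction. For $A>1$, consider the following statements.

\smallskip
\noindent$\mathrm C(A)$: There is a $\delta>0$ such that, for all $0\leq l\leq X^A$ and all admissible $\nu$,
\begin{equation}\label{eq:CA}
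D_\nu(X,l)=\fc_\nu(l)I(X,l)\big(1+O(X^{-\delta})\big).
\end{equation}
$\mathrm S(A)$: There is a $\delta>0$ such that, for all $0\leq x\leq X^A$,
\[
\sum_{x<m\leq x+X}\mu^2(m)=\frac6{\pi^2}X+O(X^{1-\delta}).
\]

\begin{theorem}\label{thm2}
Let $A>1$. Then $\mathrm S(A)$ implies $\mathrm C(A)$, and $\mathrm C(A)$ implies $\mathrm S(A')$ for $1<A'<A$. In particular, $\mathrm C(5.0005)$ holds.

Moreover, for every $A$ there is a $\delta>0$ such that the upper bound in \eqref{eq:CA} holds for all $l\leq X^A$, and \eqref{eq:CA} itself holds for all but $O(X^{A-1/20})$ of these $l$.
\end{theorem}

The numerical value comes from Pandey's refinement \cite{P1,P2} of the theorem of Filaseta and Trifonov \cite{FT}. By \cite[Theorem 1.1]{P2}, if $\ve>0$ is small and $y=x^{1/5-2/90935+\ve}$, then $[x,x+y]$ contains $6y/\pi^2+O_\ve(yx^{-\ve/10^{25}})$ square-free integers. Subdividing longer intervals gives $\mathrm S(5.0005)$.

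\subsection{Correlations involving $H(n)$}
The obstruction disappears if we sum over all discriminants. Let $H(n)$ be the Hurwitz class number, so that $H(n)=h(-n)$ for $n\in\cF$ with $n>4$. For $l\geq1$ with odd part $l_o$, put
\[
b_s(l)=2\sigma_s(l/4)-\sigma_s(l/2)+\sigma_s(l_o),
\]
where $\sigma_s(m)=\sum_{d\mid m}d^s$, and $\sigma_s(m)=0$ for $m\notin\Z$. Walker \cite{Wa} showed that
\[
C(X,l):=\sum_{1\leq n\leq X}H(n)H(n+l)=\frac{\pi^2b_{-2}(l)}{252\zeta(3)}X^2+O_\ve(X^{5/3+\ve}+X^{1+\ve}l),
\]
which is non-trivial for $l\leq X^{1-\ve}$. He conjectured that
\begin{equation}\label{eq:walker}
C(X,l)=\frac{\pi^2b_{-2}(l)}{252\zeta(3)}X^2-\frac{2b_{-1}(l)}{9\pi}X^{3/2}+O_\ve\big((Xl)^{1+\ve}\big),
\end{equation}
and proved a version of this with a smooth cut-off.

\begin{theorem}\label{thm3}
Let $l\geq1$ and $\fc(l)=\pi^2b_{-2}(l)/(126\zeta(3))$.
\begin{enumerate}
\item[(i)] If $l\leq X$, then
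\[
C(X,l)=\fc(l)I(X,l)-\frac{b_{-1}(l)}{9\pi}\big(X^{3/2}+Y^{3/2}-l^{3/2}\big)+O_\ve(X^{4/3+\ve}).
\]
\item[(ii)] If $l\leq X^{3/2}$, then $C(X,l)=\fc(l)I(X,l)+O_\ve(X^{1+\ve}Y^{1/2})$.
\item[(iii)] For every $A$ there is a $\delta>0$ such that, for all $l\leq X^A$,
\[
C(X,l)=\fc(l)I(X,l)+O_A(X^{3/2-\delta}Y^{1/2}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We have $I(X,l)=X^2/2+O(Xl)$, and \eqref{eq:walker} is trivial for $l>X$. So (i) proves \eqref{eq:walker} with an additional error $O(X^{4/3+\ve})$, and proves it in full for $l\geq X^{1/3}$. If $l\equiv2\pmod 4$ the sum vanishes. Otherwise $b_{-1}(l)>0$, so for fixed $l$ the error in the one-term formula has order exactly $X^{3/2}$.

We do not prove \eqref{eq:walker} for small $l$. Nor do we reach the exponent $3/2$ in Theorem \ref{thm1}. The statement $\mathrm S(A)$ is expected to hold for every $A$, but we do not prove this either.
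\end{remark}

Our main tool is Proposition \ref{prop}, which treats correlations of $L$-values at $1$ along an arithmetic progression. Replacing $L(1,\chi)$ by a short sum, and controlling the remainder by mean values or zero-density estimates, is a classical idea (see \cite{GS}). The large square divisors in Theorem \ref{thm1} are handled by the determinant method, in the form developed by Heath-Brown \cite{HB2} and Reuss \cite{R}. For Theorem \ref{thm3}(i) we follow Chamizo and Iwaniec \cite{CI} in splitting the sum into a long smooth sum and a short sharp one. The smooth sum is treated like the additive divisor problem in \cite{DI2,Me}. The short sum needs a second moment of quadratic $L$-functions over discriminants in a short interval, which is Lemma \ref{lem:short}.

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$ and $e_c(x)=e(x/c)$, and $S(m,n;c)$ is the Kloosterman sum. By $a\sim A$ we mean $A<a\leq2A$. We take $X$ to be large. The small number $\ve>0$ may change from one occurrence to the next, and implied constants may depend on it. A term is \emph{negligible} if it is smaller than any fixed negative power of the main parameter. The primitive character attached to $\Q(\sqrt{-n})$ is $\chi_n$.

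\section{The main proposition}

Let $G(h,c)=\sum_{b\bmod c}e_c(hb^2)$, so that $|G(h,c)|\leq\sqrt{2c}$ for $(h,c)=1$. Put
\[
g_c(n)=\frac1c\sideset{}{^*}\sum_{h\bmod c}G(h,c)e_c(hn),\qquad
\lambda_q(n)=\tfrac12\big(g_{4q}(n)+\mathbf 1_{2\nmid q}\,g_q(n)\big).
\]
The sum $\sum_{c\mid k}g_c(n)$ counts the solutions of $b^2\equiv-n\pmod k$. Hence $g_c(n)$ is multiplicative in $c$, we have $g_2=0$, and $g_4(n)=1$ for $n\equiv0,3\pmod4$. It follows that $\lambda_{2^jq}=\lambda_{2^j}g_q$ for odd $q$, and that $\sum_{q\mid a}\lambda_q(n)$ counts the $b\bmod 2a$ with $b^2\equiv-n\pmod{4a}$.

Let $\cL(s,n)=\sum_q\lambda_q(n)q^{-s}$. This vanishes for $n\equiv1,2\pmod4$. Otherwise write $-n=\mathfrak df^2$ with $\mathfrak d$ fundamental. By Zagier \cite[Proposition 3]{Z2},
\begin{equation}\label{eq:zagier}
\zeta(2s)\cL(s,n)=L(s,\chi_n)\sum_{r\mid f}\mu(r)\chi_n(r)r^{-s}\sigma_{1-2s}(f/r),
\end{equation}
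and $\Lambda(s)=(n/\pi)^{s/2}\Gamma(\frac{s+1}2)\zeta(2s)\cL(s,n)$ is entire and equal to $\Lambda(1-s)$. The class number formula reads
\begin{equation}\label{eq:cnf}
H(n)=\frac\pi6\sqrt n\,\cL(1,n).
\end{equation}
By \eqref{eq:zagier}, the function $\cL(s,n)$ is holomorphic for $\re s\geq\frac12$, and there
\begin{equation}\label{eq:Lbound}
\cL(s,n)\ll n^\ve\log(2+|s|)\,|L(s,\chi_n)|.
\end{equation}
In particular $\cL(1,n)\ll n^\ve$.

The local factors $\cL_2(n)=\sum_j\lambda_{2^j}(n)2^{-j}$ and $\cL_p(n)=\sum_jg_{p^j}(n)p^{-j}$, for odd $p$, are continuous functions of $n\in\Z_p$. If $p$ is odd and $p^2\nmid n$, or if $p=2$ and $n\in\Omega$, then
\begin{equation}\label{eq:local}
\cL_p(n)=(1-p^{-2})\beta_p(n).
\end{equation}
Give $\Z_p$ measure $1$, and define
\begin{align*}
\fS(r,k)&=\prod_p\int_{r+k\Z_p}\cL_p(n)\cL_p(n+l)\,dn,\\
T_R(n)&=\frac1{2\pi i}\int_{(-1/2)}\cL(1+s,n)\cL(1+s,n+l)\Gamma(s)R^s\,ds.
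\end{align*}

\begin{proposition}\label{prop}
Let $\mathcal P$ be the set of $n\equiv r\pmod k$ in an interval $J\subset(0,\infty)$ of length $|J|$, and let $R\geq1$. Uniformly in $l$, we have $\fS(r,k)\ll k^{-1+\ve}$ and
\begin{multline*}
\sum_{n\in\mathcal P}\cL(1,n)\cL(1,n+l)=\fS(r,k)|J|\\
+O\Big((kR)^\ve\Big(R^{1/2}+\frac{|J|}{kR^{1/2}}\Big)+\sum_{n\in\mathcal P}|T_R(n)|\Big).
\end{multline*}
\end{proposition}

\subsection{Proof of Proposition \ref{prop}}
By Mellin inversion and a shift of contour,
\begin{equation}\label{eq:mellin}
\cL(1,n)\cL(1,n+l)=\sum_{a,b\geq1}\frac{\lambda_a(n)\lambda_b(n+l)}{ab}e^{-ab/R}-T_R(n).
\end{equation}
Let $m(a,b)$ be the mean value of the periodic function $\lambda_a(n)\lambda_b(n+l)$ on the class $r\bmod k$. We claim that
\begin{equation}\label{eq:PV}
\sum_{n\in\mathcal P}\lambda_a(n)\lambda_b(n+l)=m(a,b)\frac{|J|}k+O\big((ab)^{1/2}\log2ab\big).
\end{equation}
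The summand is a combination of the exponentials $e(n(\frac{h_1}{4a}+\frac{h_2}{4b}))$, for $h_1\bmod 4a$ and $h_2\bmod4b$, with coefficients $O((ab)^{-1/2})$. The map $(h_1,h_2)\mapsto k(\frac{h_1}{4a}+\frac{h_2}{4b})$ is a homomorphism onto a subgroup of $\Q/\Z$, of order $N$ say. Its kernel contributes $m(a,b)(|J|/k+O(1))$, and $m(a,b)\ll(ab)^{1/2}$. The other frequencies contribute
\[
\ll(ab)^{-1/2}\,\frac{ab}N\sum_{0<j<N}\|j/N\|^{-1}\ll(ab)^{1/2}\log2ab.
\]
This proves \eqref{eq:PV}.

By the Chinese remainder theorem, $m(a,b)$ is a product of local means. If $p\nmid2k$, the mean of $g_{p^i}(n)g_{p^j}(n+l)$ vanishes unless $i=j$, when it is at most $1$ in modulus. If $p\mid2k$, the local mean is $O(p^{(i+j)/2})$. Hence
\[
\sum_{a,b}\frac{|m(a,b)|}{(ab)^{1/2+\ve}}\ll k^\ve,\qquad\sum_{a,b}\frac{m(a,b)}{ab}=k\,\fS(r,k).
\]
Now sum \eqref{eq:mellin} over $\mathcal P$, and use \eqref{eq:PV} and $1-e^{-ab/R}\leq(ab/R)^{1/2-\ve}$.\qed

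\subsection{Estimates for $T_R(n)$ I}
Put
\[
\cM(n)^2=\int_\R|L(\tfrac12+it,\chi_n)|^2e^{-|t|}\,dt.
\]
Note that $\cM(d^2n)=\cM(n)$. By \eqref{eq:Lbound} and Cauchy's inequality,
\begin{equation}\label{eq:TM}
T_R(n)\ll(n+l)^\ve R^{-1/2}\cM(n)\cM(n+l).
\end{equation}
Heath-Brown \cite[Theorem 2]{HB1} proved that $\sum|L(\frac12+it,\chi)|^4\ll(x(1+|t|))^{1+\ve}$, where $\chi$ runs over the real primitive characters of conductor at most $x$. Therefore
\begin{equation}\label{eq:fourth}
\sum_{n\leq x}\cM(n)^4\ll x^{1+\ve}.
\end{equation}
For very long shifts we use the following instead.

\begin{lemma}\label{lem:density}
Let $A\geq1$, $\eta=1/(100A)$ and $l\leq X^A$. Then
\[
\sum_{n\leq X}|T_X(n)|\ll_AX^{1-\eta+\ve}.
\]
\end{lemma}

\begin{proof}
Call a primitive character of conductor at most $4Y$ exceptional if its $L$-function has a zero $s=\sigma+it$ with $\sigma\geq1-2\eta$ and $|t|\leq Y$. Montgomery's density theorem \cite[Theorem 12.2]{Mo} gives
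\[
\sum_{q\leq Q}\ \sideset{}{^*}\sum_{\chi\bmod q}N(\sigma,T,\chi)\ll(Q^2T)^{3(1-\sigma)}\log^{14}QT.
\]
So there are $O(Y^{18\eta+\ve})=O(X^{1/5})$ exceptional characters. Each equals $\chi_m$ for $O(X^{1/2})$ integers $m$ in any interval of length $X$. Hence there are $O(X^{7/10})$ integers $n\leq X$ for which $\chi_n$ or $\chi_{n+l}$ is exceptional. For these we move the contour to $\re s=-\ve$, and the convexity bound gives $T_X(n)\ll X^\ve$.

If $\chi$ is not exceptional, the Borel--Carath\'eodory and three-circles theorems give $L(1-\eta+it,\chi)\ll Y^\ve$ for $|t|\leq Y/2$. Moving the contour to $\re s=-\eta$, we get $T_X(n)\ll X^{-\eta+\ve}$ for the remaining $n$.
\end{proof}

\subsection{Estimates for $T_R(n)$ II}

\begin{lemma}\label{lem:short}
For $x\geq0$ and $y\geq1$ we have
\[
\sum_{x<n\leq x+y}\cM(n)^2\ll(x+y)^\ve(y+x^{2/3}).
\]
\end{lemma}

\begin{proof}
By subdividing the interval, we may suppose that $x$ is large and that $y=\Delta:=x^{2/3}$. We use the mean value estimate
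\begin{equation}\label{eq:jutila}
\sum_{|\mathfrak d|\leq K}\int_{-P}^P\big|L\big(\sigma+it,(\tfrac{\mathfrak d}\cdot)\big)\big|^2dt\ll(KP)^{1+\ve}\qquad(K,P\geq1,\ \tfrac12\leq\sigma\leq\tfrac34),
\end{equation}
where $\mathfrak d$ is $1$ or a fundamental discriminant (cf.\ Jutila \cite{J}). To see this, note that the approximate functional equation gives Dirichlet polynomials of length $(KP)^{1/2+\ve}$. Apply the mean value theorem in $t$ if $K\leq P$, and the quadratic large sieve \cite[Corollary 2]{HB1} if $K>P$.

\emph{Step 1: reduction to a character sum.}
We may restrict the integral defining $\cM(n)$ to $|t|\leq x^\ve$. In the approximate functional equation \cite[Theorem 5.3]{IK} for $L(\frac12+it,\chi_n)$, write the variable of summation as $a_0a$, with $a_0\mid(2n)^\infty$ and $(a,2n)=1$. Then $\chi_n(a)=(\frac{-n}a)$. Insert a smooth dyadic partition of unity in $a$. The blocks with $a>x^{1/2+\ve}$ are negligible. In the others, write the cut-off function as a Mellin integral, and use $\sum a_0^{-1/2}\ll x^\ve$.

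By Cauchy's inequality and positivity, it then suffices to prove that
\[
\sum_{n\in\Z}F(n)\Big|\sum_{a\text{ odd}}\Big(\frac{-n}a\Big)\frac{w(a/A)}{\sqrt a}\Big|^2\ll\Delta x^\ve.
\]
Here $A\leq x^{1/2+\ve}$, the function $w$ is supported in $[\frac12,2]$ with $w^{(j)}\ll_jx^{j\ve}$, and $F(n)=F_0((n-x)/\Delta)$ for a fixed $F_0\in C_c^\infty(\R)$ with $F_0\geq\mathbf 1_{[0,1]}$.

Open the square, with variables $a_1,a_2$, and apply Mellin inversion in $a_1/a_2$. Put $B=A^2\leq x^{1+\ve}$ and $\tau_u(a)=\sum_{a_1a_2=a}(a_1/a_2)^{iu}$. We are left to bound
\[
\Sigma=\sum_{a\text{ odd}}\frac{\tau_u(a)w_1(a/B)}{\sqrt a}\sum_n\Big(\frac{-n}a\Big)F(n)
\]
for $|u|\leq x^\ve$, where $w_1$ is supported in $[\frac14,4]$ and $w_1^{(j)}\ll_jx^{j\ve}$.

\emph{Step 2: Poisson summation.}
We proceed as in Soundararajan \cite[\S2]{S}. Write
\[
\sum_{r\bmod a}\Big(\frac{-r}a\Big)e_a(kr)=\epsilon_a\sqrt a\,\gamma_k(a),\qquad\epsilon_a=\frac{1+i}2+\frac{1-i}2\Big(\frac{-1}a\Big).
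\]
The function $\gamma_k$ is multiplicative, and $|\gamma_k(a)|\leq\sqrt a$. If $p\nmid k$, then $\gamma_k(p)=(\frac{-k}p)$ and $\gamma_k(p^j)=0$ for $j\geq2$. Also $\gamma_0$ is supported on squares. Poisson summation gives
\[
\Sigma=\sum_{k\in\Z}\sum_{a\text{ odd}}\frac{\epsilon_a\tau_u(a)\gamma_k(a)}a\,w_1\Big(\frac aB\Big)\widehat F\Big(\frac ka\Big),\qquad\widehat F(\xi)=\Delta e(-x\xi)\widehat F_0(\Delta\xi).
\]
The term $k=0$ is $O(\Delta x^\ve)$, and the terms $|k|>x^\ve B/\Delta$ are negligible.

For any other $k$, the Dirichlet series of $\epsilon_a\tau_u(a)\gamma_k(a)$ is a combination of two functions
\[
L(s+iu,\chi)L(s-iu,\chi)Z(s),
\]
where $\chi$ is the primitive character of $\Q(\sqrt{\pm k})$. Comparing Euler factors shows that $Z(s)$ is holomorphic and $O(|k|^\ve)$ for $\re s\geq\frac12+\ve$. Put $P_k=1+|k|x/B$. The second derivative test gives
\[
\Psi_k(s):=\int_0^\infty w_1(a/B)\widehat F(k/a)a^{s-2}\,da\ll x^\ve\Delta B^{\re s-1}P_k^{-1/2}.
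\]
Integration by parts shows that $\Psi_k(s)$ is negligible, and decays rapidly, for $|\operatorname{Im}s|>x^\ve P_k$.

Write the sum over $a$ as a Mellin integral against $\Psi_k$, and move to the line $\re s=\frac12+\ve$. We cross poles, at $s=1\pm iu$, only if $|k|=r^2$ is a square. Integrating around them, we see that they contribute $O(x^\ve\Delta P_k^{-1/2})=O(x^\ve\Delta/r)$, and so $O(x^\ve\Delta)$ in total. On the new line consider $|k|\sim K\ll x^\ve B/\Delta$, so that $P_k\asymp P\ll x^{1+\ve}/\Delta$. By \eqref{eq:jutila}, these $k$ contribute
\[
\ll x^\ve\Delta B^{-1/2}KP^{1/2}\ll x^\ve(Bx/\Delta)^{1/2}\ll x^{2/3+\ve}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

Replacing $h(-n)$ by $H(n)$ changes $D_\nu(X,l)$ by $O(Y^{1/2+\ve})$. We make this replacement from now on.

\subsection{Proof of Theorem \ref{thm1}}\label{sec:thm1}
Let $l\leq X^2$ and $x\leq X$. For odd square-free $k$, let $\cA_k$ be the set of positive $n\leq x$ with $n\equiv\nu\pmod{16}$ such that, for each $p\mid k$, either $p^2\mid n$ or $p^2\mid n+l$. Then
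\[
S(x):=\sum_{\substack{n\leq x,\ n\equiv\nu\ (16)\\ n,\,n+l\in\cF}}\cL(1,n)\cL(1,n+l)=\sum_{k\text{ odd}}\mu(k)\sum_{n\in\cA_k}\cL(1,n)\cL(1,n+l).
\]
Each $n$ lies in $O(X^\ve)$ of the sets $\cA_k$. Each $\cA_k$ is a union of at most $2^{\omega(k)}$ progressions modulo $16k^2$. Let $\fS_k\ll k^{-2+\ve}$ be the sum of $\fS(r,16k^2)$ over these progressions. Expanding the Euler product and using \eqref{eq:local}, we find that
\begin{equation}\label{eq:euler}
\sum_{k\text{ odd}}\mu(k)\fS_k=\frac{\pi^2\fc_\nu(l)}{\zeta(2)^2}=\frac{36}{\pi^2}\fc_\nu(l).
\end{equation}

Put $K_0=X^{5/9}Y^{-1/9}\leq X^{4/9}$, and consider $k\sim K\leq K_0$. If $n\in\cA_k$, then $k=de$ with $d^2\mid n$ and $e^2\mid n+l$. Fix dyadic ranges $d\sim D$ and $e\sim E$ with $DE\asymp K$. There are $O(X/K)$ such triples $(d,e,n)$. By \eqref{eq:fourth}, the sum of $\cM(n)^4$ over these triples is
\[
\ll X^\ve\sum_{d\sim D}\sum_{u\leq X/d^2}\cM(u)^4\ll X^{1+\ve}/D.
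\]
Likewise the sum of $\cM(n+l)^4$ is $O(X^\ve Y/E)$. H\"older's inequality now gives
\[
\sum_{k\sim K}\sum_{n\in\cA_k}\cM(n)\cM(n+l)\ll X^{3/4+\ve}Y^{1/4}K^{-3/4}.
\]
Apply Proposition \ref{prop} and \eqref{eq:TM} with $R=X^{3/4}Y^{1/4}K^{-7/4}$. The total error from $k\sim K$ is
\[
\ll X^\ve\big(KR^{1/2}+R^{-1/2}X^{3/4}Y^{1/4}K^{-3/4}\big)\ll X^{3/8+\ve}(YK)^{1/8}\ll X^{4/9+\ve}Y^{1/9}.
\]
The terms $K_0<k\leq X^{1/2}$ are trivially $O(X^{1+\ve}/K_0)$, which is the same bound. So is the error in completing the series \eqref{eq:euler}. Therefore
\begin{equation}\label{eq:S}
S(x)=\frac{36}{\pi^2}\fc_\nu(l)x+O\big(X^\ve(X^{4/9}Y^{1/9}+\cN)\big),
\end{equation}
where $\cN$ is the number of $n\leq X$ such that $d^2\mid n$ and $e^2\mid n+l$ for some coprime $d,e$ with $de>X^{1/2}$.

\begin{lemma}\label{lem:count}
If $l\leq X^2$, then $\cN\ll X^{2/3+\ve}$. If $l\leq X^{3/8}$, then $\cN\ll X^{4/7+\ve}l^{1/7}$.
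\end{lemma}

Theorem \ref{thm1} follows from this lemma, \eqref{eq:S} and \eqref{eq:cnf} by partial summation.

\subsection{The counting problem}
We now prove Lemma \ref{lem:count}. Write $n=d^2u$ and $n+l=e^2v$, so that
\begin{equation}\label{eq:dioph}
e^2v-d^2u=l.
\end{equation}
Each pair $(d,e)$ gives at most one $n\leq X$. So the pairs with $de\leq X^{2/3}$ contribute $O(X^{2/3+\ve})$. The integers $n$ with $d>X^{1/3}$, or with $X^{1/3}<e\leq X^{2/3}$, number $O(X^{2/3})$. If $e>X^{2/3}$ and $l\leq X^2$, then $v\ll X^{2/3}$, and each $v$ allows $O(1+X^{1/3}/v)$ values of $e$. This proves the first bound.

For the second we may take $l\geq1$, since $\cN=0$ when $l=0$. For fixed $l$, the method of Reuss \cite{R} gives the exponent $0.578\ldots$. We need uniformity in $l$, and give a direct argument which uses the following fact.

\smallskip
\noindent(T) \emph{Let $\Phi$ be an integral binary form of degree at most $4$ with two non-proportional complex linear factors, and let $m\neq0$. If $m$ and the coefficients of $\Phi$ are $X^{O(1)}$, then $\Phi(d,e)=m$ has $O(X^\ve)$ solutions in coprime integers of size $X^{O(1)}$.}
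\smallskip

Indeed, the value of each irreducible factor of $\Phi$ divides $m$. For a factor of degree at least $3$, Bombieri and Schmidt \cite{BS} bound the number of primitive solutions by $O(4^{\omega(m)})$. For an irreducible quadratic factor the bound is classical. Otherwise $\Phi$ has two independent rational linear factors, and the claim is clear.

Fix ranges $d\sim D$ and $e\sim E$, with $D,E\ll X^{1/2}$. Then $u\leq U=X/D^2$ and $v\leq V=2X/E^2$. Let $Q=C_0X^{4/7}l^{1/7}$, with $C_0$ a large constant. We must show that there are $O(X^\ve Q)$ solutions. By (T) there are $O(X^\ve UV)$, so we may assume that
\begin{equation}\label{eq:DE}
DE\ll XQ^{-1/2}.
\end{equation}

\subsubsection{The determinant}
Cover the range of $s=d/e$ by $O(Q)$ intervals $[s_0,s_0(1+1/Q)]$. Take six solutions in one interval, and let $\Theta\in\Z$ be the determinant with rows
\begin{equation}\label{eq:rows}
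(1,e^2u,deu,d^2u,dev,d^2v)=\big(1,ns^{-2},ns^{-1},n,(n+l)s,(n+l)s^2\big).
\end{equation}
The determinant is unchanged if we divide each $s$ by $s_0$. So we may take $s=1+\alpha$ with $0\leq\alpha\leq1/Q$. Put
\[
t=(n+l)s^2=n(1+2\alpha)+\tau,\qquad\tau=n\alpha^2+ls^2\ll l.
\]
Multiply each row by $s^2$ and the first column by $l$. Column operations turn the rows first into $(n,ns,ns^2,t,ts,ts^2)$, and then into
\[
(n,\ n\alpha,\ n\alpha^2,\ \tau,\ \tau\alpha,\ 2n\alpha^3+\tau\alpha^2).
\]
Hence $\Theta\ll X^4lQ^{-7}+X^3l^2Q^{-6}$. Since $l\leq X^{3/8}$, we get $\Theta=0$ if $C_0$ is large enough.

The vectors \eqref{eq:rows} from one interval therefore satisfy a non-trivial linear relation, with integer coefficients of size $X^{O(1)}$. Eliminating the constant term by \eqref{eq:dioph}, we obtain
\[
uf(d,e)=vg(d,e),
\]
where $f,g$ are quadratic forms, not both zero. Discarding $O(1)$ solutions, we may suppose that both are non-zero and cancel their common factor. They are then coprime forms of the same degree $j\leq2$, and
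\[
(u,v)=\kappa\,\big(g(d,e),f(d,e)\big),\qquad\kappa=\pm\frac{\gcd(u,v)}{\gcd(f(d,e),g(d,e))}.
\]
The numerator divides $l$. The denominator divides the resultant of $f$ and $g$, or is constant if $j=0$. So $\kappa$ takes $O(X^\ve)$ values. Moreover $\kappa\Phi(d,e)=l$, where $\Phi=e^2f-d^2g$.

By (T) the interval contains $O(X^\ve)$ solutions, unless $\Phi=c(ad-be)^{j+2}$ with coprime integers $a,b$. In that case $\kappa$ determines $\xi=ad-be\neq0$ up to sign. Call the set of solutions in one such interval, with given $\kappa$ and $\xi$, a \emph{family}. There are $O(X^\ve Q)$ families, so it remains to count the solutions in families with at least three members.

\subsubsection{The families}
In such a family the points $(d,e)$ differ by integer multiples of $(b,a)$. Let $K\geq1$ be the least multiple that occurs. For the corresponding two points,
\begin{equation}\label{eq:xi}
|\xi|K=|d_1e_2-d_2e_1|\ll DE/Q.
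\end{equation}
Thus $\xi=o(\min(D,E))$. So we may take $a,b>0$, and then $aD\asymp bE$ and $a\ll E$.

On the line $ad-be=\xi$, the functions $u=\kappa g$ and $v=\kappa f$ are polynomials of degree at most $2$ that satisfy \eqref{eq:dioph} identically. On this line $d$ and $e$ are coprime linear polynomials, and
\[
e^2b^2(2ad+\xi)-d^2a^2(2be-\xi)=\xi^3.
\]
Hence, for some constant $w$,
\begin{equation}\label{eq:param}
u=\frac{la^2}{\xi^3}(2be-\xi)+we^2,\qquad v=\frac{lb^2}{\xi^3}(2ad+\xi)+wd^2.
\end{equation}
We draw two conclusions from this.

First, $u$ is a polynomial in $e$ of degree at most $2$ which is $O(U)$ at three points of size $E$, spaced at least $aK$ apart. By Lagrange interpolation its linear coefficient is $O(UE/(aK)^2)$. So $la^4bK^2\ll|\xi|^3UE$, and similarly $lab^4K^2\ll|\xi|^3VD$. Multiplying these and using \eqref{eq:xi}, we get
\[
ab\ll\Pi:=DE\,X^{2/5}Q^{-6/5}l^{-2/5}K^{-2}.
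\]

Second, let $\xi_1$ be the largest divisor of $\xi$ coprime to $2ab$. For the two points in \eqref{eq:xi}, formula \eqref{eq:param} gives
\[
\xi^3(u_1e_2^2-u_2e_1^2)=\pm la^3K\big(2be_1e_2-\xi(e_1+e_2)\big).
\]
A prime dividing $\xi_1$ and $e_i$ would divide $d_i$, which is impossible. So the last bracket is coprime to $\xi_1$, and $\xi_1^3\mid lK$.

Now let $K$ lie in a dyadic range. There are $O((\Pi E/D)^{1/2})$ choices of $a$, and then $O(aD/E)$ choices of $b$. Next there are $O(X^\ve(lK)^{1/3})$ choices of $\xi$, since $\xi/\xi_1\mid(2ab)^\infty$. Finally there are $O(E/a)$ points $(d,e)$ on the line. By \eqref{eq:DE}, the total is
\[
\ll X^\ve(lK)^{1/3}(\Pi DE)^{1/2}\ll X^{6/5+\ve}l^{2/15}Q^{-11/10}\ll X^\ve Q.
\]
This proves Lemma \ref{lem:count}, and with it Theorem \ref{thm1}.

\subsection{Proof of Theorem \ref{thm2}}
Let $l\leq X^A$ and $z=X^{1/10}$. Let $\cF_z\supset\cF$ be the set of positive $m$ in the classes $\Omega$ which are not divisible by $p^2$ for any odd prime $p\leq z$. Define $D_\nu^z(X,l)$ like $D_\nu(X,l)$, with $\cF_z$ in place of $\cF$.

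We sieve as in \S\ref{sec:thm1}, now using only those $k$ whose prime factors are at most $z$. If $n\in\cA_k$ for such a $k>z$, then $n\in\cA_{k'}$ for some $z<k'\leq z^2$. There are $O(X^{1+\ve}/z)$ such $n$. For $k\leq z$ we use Proposition \ref{prop} with $R=X$, together with Lemma \ref{lem:density}. The total error is $O(X^\ve(zX^{1/2}+X/z+X^{1-\eta}))$. By partial summation,
\begin{equation}\label{eq:Dz}
D_\nu^z(X,l)=\fc_\nu(l)I(X,l)+O(X^{3/2-\eta/2}Y^{1/2}).
\end{equation}
Put $\cB=\cF_z\setminus\cF$ and $B(x)=\#(\cB\cap(x,x+X])$. Since $\#(\cB\cap(0,y])\ll y/z$, we have
\begin{equation}\label{eq:diff}
0\leq D_\nu^z(X,l)-D_\nu(X,l)\ll X^{1/2+\ve}Y^{1/2}\big(X/z+B(l)\big).
\end{equation}
This gives the upper bound in the theorem. Also $\sum_{l\leq X^A}B(l)\ll X^{A+1}/z$. So $B(l)\leq Xz^{-1/2}$ for all but $O(X^{A-1/20})$ shifts, which proves the last assertion.

Let $\cB'$ be the set of positive integers which are not square-free but are not divisible by $p^2$ for any $p\leq z$. Put $B'(x)=\#(\cB'\cap(x,x+X])$. The same truncated sieve gives, for $x\leq X^A$,
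\begin{equation}\label{eq:Bprime}
\sum_{x<m\leq x+X}\mu^2(m)=\frac6{\pi^2}X-B'(x)+O(X^{9/10+\ve}).
\end{equation}
The set $\cB$ consists of the $m\in\cB'$ with $m\equiv3\pmod4$, and of the numbers $4m$ with $m\in\cB'$ and $m\equiv1,2\pmod4$. Hence
\begin{equation}\label{eq:BB}
B(x)\leq B'(x)+B'(x/4),\qquad B'(x)\leq B(x)+\sum_{i=0}^3B(4x+iX).
\end{equation}
If $\mathrm S(A)$ holds, then \eqref{eq:Bprime} and \eqref{eq:BB} give $B(l)\ll X^{1-\delta}$ for some $\delta>0$. Now $\mathrm C(A)$ follows from \eqref{eq:Dz} and \eqref{eq:diff}.

Conversely, assume $\mathrm C(A)$. By \eqref{eq:Dz}, the difference in \eqref{eq:diff} is $O(X^{3/2-\delta}Y^{1/2})$ for some $0<\delta<1/10$. It is a sum of positive terms. Siegel's theorem and \eqref{eq:zagier} give $H(m)\gg m^{1/2-\ve}$ for $m\equiv0,3\pmod 4$. Summing over the admissible $\nu$, we deduce that for each $l\leq X^A$,
\[
\#\{n\in\cF:X/2<n\leq X,\ n+l\in\cB\}\ll X^{1-\delta/2}.
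\]
For $X\leq x\leq X^A-X$, sum this over $|l-x|\leq X$. Each element of $\cB\cap(x,x+X]$ is counted $\gg X$ times, so $B(x)\ll X^{1-\delta/2}$. For $x\leq X$ we have $B(x)\ll X/z$. Now \eqref{eq:BB} and \eqref{eq:Bprime} give $\mathrm S(A')$ for $A'<A$.\qed

\subsection{Proof of Theorem \ref{thm3}}

\subsubsection{The leading constant and the short sums}
Put
\[
S_q(m)=S(l,m;4q)+\mathbf 1_{2\nmid q}\,S(0,m;4)\,S(\overline4l,\overline4m;q).
\]
Then $S_q(0)\ll(q,l)$ is a combination of Ramanujan sums, and we have
\begin{equation}\label{eq:ram}
\sum_{q\geq1}\frac{S_q(0)}{q^s}=\frac{\sigma_{1-s}(l_o)}{(1-2^{-s})\zeta(s)}\Big(2+\sum_{j\geq0}\frac{S(l,0;2^{j+2})}{2^{js}}\Big)=\frac{2b_{1-s}(l)}{(1-2^{-s})\zeta(s)}.
\end{equation}
Take $k=1$ in Proposition \ref{prop}. By orthogonality $m(a,b)=0$ for $a\neq b$, and $m(q,q)=S_q(0)/8q$. So \eqref{eq:ram} at $s=3$ gives $\frac{\pi^2}{36}\fS(0,1)=\fc(l)$. Part (iii) now follows from Lemma \ref{lem:density}, with $R=X$, and partial summation.

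Next let $J\subset(0,2X]$ be an interval and put
\[
R=(|J|+X^{2/3})^{1/2}(|J|+Y^{2/3})^{1/2}.
\]
By Cauchy's inequality and Lemma \ref{lem:short}, we have $\sum_{n\in J}\cM(n)\cM(n+l)\ll Y^\ve R$. Proposition \ref{prop} and \eqref{eq:TM} then give
\begin{equation}\label{eq:shortsum}
\sum_{n\in J}\cL(1,n)\cL(1,n+l)=\frac{36}{\pi^2}\fc(l)|J|+O(Y^\ve R^{1/2}).
\end{equation}
If $l\leq X^{3/2}$ then $R\ll X$, and part (ii) follows.

It remains to prove (i), so let $1\leq l\leq X$.

\subsubsection{A summation formula}
A formula of the following kind was given by Blomer and Corbett \cite[\S5.1]{BC}. We include a proof, since we need the constants.

\begin{lemma}\label{lem:voronoi}
Let $4\mid c$, $hd\equiv1\pmod c$ and $F\in C_c^\infty(0,\infty)$. Then
\begin{multline*}
G(h,c)\sum_{n\geq0}H(n)e_c(hn)F(n)=\frac{2\pi}{3c}\int_0^\infty F(x)\sqrt x\,dx\\
-\frac12\sum_{r\in\Z}e_c(dr^2)\int_0^\infty F(x)e^{-4\pi|r|\sqrt x/c}\,dx\\
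-2\sum_{m\geq1}\frac{H(m)}{\sqrt m}e_c(-dm)\int_0^\infty F(x)\sin\frac{4\pi\sqrt{mx}}c\,dx.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\theta(z)=\sum_{r\in\Z}e(r^2z)$ and $\cH^+(z)=\sum_{n\geq0}H(n)e(nz)$, where $H(0)=-\frac1{12}$. Put
\[
\cH^-(x+iy)=\frac{\sqrt2}{16\pi}\int_y^\infty\frac{\theta(-x+it)}{(y+t)^{3/2}}\,dt.
\]
Zagier \cite{Z1} showed that $\cH=\cH^++\cH^-$ transforms like $\theta^3$ under $\Gamma_0(4)$. Write $G=G(h,c)$, so that $|G|^2=2c$ and $G^4=-4c^2$. Put $z=h/c+iy$ and $z'=-d/c+i/(c^2y)$. Poisson summation gives $\theta(z)=Gc^{-1}(2y)^{-1/2}\theta(z')$, and therefore
\[
G\cH(z)=-\sqrt2\,c^{-1}y^{-3/2}\cH(z').
\]
Let $\psi(t)=t^{-1/2}(y+t)^{-3/2}\theta(d/c+i/(c^2t))$. The transformation law of $\theta$, and the substitution $t\mapsto1/(c^2t)$, give respectively
\[
G\cH^-(z)=\frac1{8\pi}\int_y^\infty\psi(t)\,dt,\qquad\frac{\sqrt2}{cy^{3/2}}\cH^-(z')=\frac1{8\pi}\int_0^y\psi(t)\,dt.
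\]
Hence
\[
G\cH^+(z)=-\frac{\sqrt2}{cy^{3/2}}\cH^+(z')-\frac1{8\pi}\int_0^\infty\psi(t)\,dt.
\]
This is the lemma for $F(x)=e^{-2\pi xy}$, in view of the identities
\begin{align*}
\frac{\sqrt2}{cy^{3/2}}e^{-2\pi m/(c^2y)}&=\frac2{\sqrt m}\int_0^\infty e^{-2\pi xy}\sin\frac{4\pi\sqrt{mx}}c\,dx,\\
\int_0^\infty\frac{e^{-2\pi r^2/(c^2t)}}{t^{1/2}(y+t)^{3/2}}\,dt&=4\pi\int_0^\infty e^{-2\pi xy-4\pi|r|\sqrt x/c}\,dx.
\end{align*}
Here the first is read as a limit when $m=0$. The formula extends analytically to $\re y>0$, and on $\re y=1$ its series converge absolutely with polynomial growth in $|y|$. The general case follows by Fourier inversion applied to $F(x)e^{2\pi x}$.
\end{proof}

If $q$ is odd, then $H(n)g_q(n+l)=H(n)g_{4q}(n+l')$, where $l'\equiv0\pmod4$ and $l'\equiv l\pmod q$. So we may apply the lemma with $c=4q$ to both parts of $\lambda_q$. This gives
\begin{multline}\label{eq:vor}
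8q\sum_nH(n)\lambda_q(n+l)F(n)=S_q(0)\int F(x)\Big(\frac{\pi\sqrt x}{6q}-\frac12\Big)dx\\
-\sum_{r\geq1}S_q(r^2)\int F(x)e^{-\pi r\sqrt x/q}\,dx\\
-2\sum_{m\geq1}\frac{H(m)S_q(-m)}{\sqrt m}\int F(x)\sin\frac{\pi\sqrt{mx}}q\,dx.
\end{multline}

\subsubsection{Sums of Kloosterman sums}

\begin{lemma}\label{lem:kloos}
Let $w$ be smooth and supported in a fixed compact subset of $(0,\infty)$. For $Z>0$ and $\alpha\in\R$, put $f(z)=w(z/Z)e^{i\alpha z}$ and $P=1+Z(1+|\alpha|)$. If $(a_m)$ is supported on integers $m\sim M$ with $m\equiv0,3\pmod4$, then
\begin{multline*}
\sum_ma_m\sum_q\frac{S_q(-m)}qf\Big(\frac{\pi\sqrt{lm}}q\Big)\\
\ll(lMP)^\ve(1+|\log Z|)\frac{(P+l^{1/4})(P+M^{1/2})}P\|a\|_2.
\end{multline*}
The implied constant is bounded linearly in terms of finitely many derivatives of $w$.
\end{lemma}

\begin{proof}
For these $m$ we have
\[
S_q(-m)=S(l,-m;4q)+2\cdot\mathbf 1_{2\nmid q,\ 4\mid m}\,S(\overline4l,-m/4;q).
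\]
These are the Kloosterman sums of $\Gamma_0(4)$ for the pairs of cusps $(\infty,\infty)$ and $(\infty,0)$, with moduli $4q$ and $2q$. Apply the Kuznetsov formula for arguments of opposite sign \cite[Theorem 1]{DI}. Each of the two sums over $q$ becomes a constant multiple of
\[
\sum_j\frac{\rho_{j\infty}(l)\rho_{j\mathfrak a}(m')}{\cosh\pi t_j}\check f(t_j),\qquad\check f(t)=\frac4\pi\cosh\pi t\int_0^\infty K_{2it}(z)f(z)\frac{dz}z,
\]
plus a similar contribution from the Eisenstein series. Here $(\mathfrak a,m')$ is $(\infty,m)$ or $(0,m/4)$. All the $t_j$ are real, since $\Gamma_0(4)$ has no exceptional eigenvalues \cite{Hu}. For $T\geq1$ we have, by \cite[Lemma 2.9]{T} and \cite[Theorem 2]{DI},
\begin{align*}
\sum_{|t_j|\leq T}\frac{|\rho_{j\infty}(l)|^2}{\cosh\pi t_j}&\ll(lT)^\ve(T^2+l^{1/2}),\\
\sum_{|t_j|\leq T}\frac{|\sum_ma_m\rho_{j\mathfrak a}(m')|^2}{\cosh\pi t_j}&\ll(T^2+M^{1+\ve})\|a\|_2^2,
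\end{align*}
and the same bounds hold for the Eisenstein series. By Cauchy's inequality and dyadic subdivision, it suffices to show that
\begin{equation}\label{eq:check}
\check f(t)\ll(1+|\log Z|)P^{-1}(1+|t|/P)^{-3}.
\end{equation}

Since $\cosh(\pi t)K_{2it}(z)=\int_0^\infty\cos(z\sinh u)\cos(2tu)\,du$, we have
\[
\check f(t)=\frac2\pi\int_\R\Phi\big(Z(\alpha+\sinh u)\big)\cos(2tu)\,du,\qquad\Phi(\xi)=\int_0^\infty w(v)e^{i\xi v}\frac{dv}v.
\]
Here $\Phi$ is a Schwartz function. Put $\xi=Z(\alpha+\sinh u)$. Then
\[
\xi'=Z\cosh u=\big(Z^2+(\xi-Z\alpha)^2\big)^{1/2}\leq P+|\xi|,
\]
and all higher derivatives of $\xi$ are bounded by $\xi'$. Changing variables to $\xi$ gives
\[
\int|\Phi(\xi)|\,du\ll\frac{1+|\log Z|}P,\qquad\int\Big|\frac{d^3}{du^3}\Phi(\xi)\Big|\,du\ll P^2.
\]
The first bound, and the second after three integrations by parts, prove \eqref{eq:check}.
\end{proof}

\subsubsection{The smoothed sum}
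Let $\Delta=X^{2/3}$. Choose a smooth function $W$, supported in $[\Delta,X+\Delta]$ and equal to $1$ on $[2\Delta,X]$, with $W^{(j)}\ll_j\Delta^{-j}$. Put
\[
\varrho(x)=\fc(l)\sqrt{x(x+l)}-\frac{b_{-1}(l)}{6\pi}\big(\sqrt x+\sqrt{x+l}\big).
\]
We shall prove that
\begin{equation}\label{eq:smooth}
\sum_nH(n)H(n+l)W(n)=\int W(x)\varrho(x)\,dx+O(X^{4/3+\ve}).
\end{equation}

The function $\Lambda(1+s)(\frac1s+\frac1{s+1})$ is odd under $s\mapsto-1-s$. Integrating it along $\re s=2$, we find that
\[
H(n)=\frac{\sqrt n}\pi\sum_{q\geq1}\frac{\lambda_q(n)}q\,\phi\Big(\frac q{\sqrt n}\Big),
\]
where
\[
\phi(z)=\frac1{2\pi i}\int_{(2)}(\sqrt\pi z)^{-s}\,\Gamma\Big(1+\frac s2\Big)\zeta(2+2s)\frac{2s+1}{s(s+1)}\,ds.
\]
The integrand is regular at $s=-\frac12$. Shifting the contour, we see that $z^j\phi^{(j)}(z)\ll_{j,N}(1+z)^{-N}$ for all $j$ and $N$, and that for all $z>0$,
\begin{equation}\label{eq:phi}
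\phi(z)=\frac{\pi^2}6+O(z^{1-\ve})=\frac{\pi^2}6-\frac\pi2z+O(z^{2-\ve}).
\end{equation}
Expand $H(n+l)$ in this way, and apply \eqref{eq:vor} to
\[
F_q(x)=W(x)\sqrt{x+l}\;\phi\big(q/\sqrt{x+l}\big).
\]
The left side of \eqref{eq:smooth} becomes $\Sigma_0+\Sigma_1+\Sigma_2$, corresponding to the three terms in \eqref{eq:vor}.

By \eqref{eq:phi} and \eqref{eq:ram},
\begin{align*}
\Sigma_0&=\int W(x)\sum_q\frac{S_q(0)}{q^2}\Big(\frac{\pi^2\sqrt{x(x+l)}}{288q}-\frac{\pi(\sqrt x+\sqrt{x+l})}{96}\Big)dx+O(X^{1+\ve})\\
&=\int W(x)\varrho(x)\,dx+O(X^{1+\ve}).
\end{align*}
In $\Sigma_1$ and $\Sigma_2$ the terms $q>X^{1/2+\ve}$ are negligible. Weil's bound and the inequality $\sum_{r\geq1}e^{-\pi r\sqrt x/q}\leq q/\sqrt x$ give
\[
\Sigma_1\ll X\sum_{q\leq X^{1/2+\ve}}q^{-1/2+\ve}(q,l)^{1/2}\ll X^{5/4+\ve}.
\]

After one integration by parts,
\[
\Sigma_2=-\frac1{2\pi^2}\sum_m\frac{H(m)}m\sum_q\frac{S_q(-m)}q\int\big(\sqrt xF_q(x)\big)'\cos\frac{\pi\sqrt{mx}}q\,dx.
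\]
Split this into ranges $m\sim M$ and, by a smooth partition of unity, $q\asymp Q$. Each further integration by parts gains a factor $Q\sqrt X/(\Delta\sqrt M)$. So we may assume that
\begin{equation}\label{eq:range}
\sqrt{MX}/Q\leq X^{1/3+\ve}.
\end{equation}
Put $\omega(x)=X|W'(x)|+\sqrt{X/x}$, so that $\int_0^{2X}\omega\ll X$. For all $j$ and $N$,
\[
q^j\frac{\partial^j}{\partial q^j}\big(\sqrt xF_q(x)\big)'\ll\omega(x)\big(1+q/\sqrt{x+l}\big)^{-N}.
\]
Thus \eqref{eq:smooth} will follow if we show that
\begin{equation}\label{eq:goal}
\sum_{m\sim M}\frac{H(m)}m\sum_q\frac{S_q(-m)}q\,w\Big(\frac qQ\Big)e^{\pm i\pi\sqrt{mx}/q}\ll X^{1/3+\ve}.
\end{equation}
Here $x\leq2X$ and $Q\leq X^\ve\sqrt{x+l}$, and $w$ is supported in $[\frac12,2]$ with bounded derivatives.

Put $z=\pi\sqrt{lm}/q$, $Z=\sqrt{lM}/Q$ and $\alpha=\pm\sqrt{x/l}$, so that the exponential is $e^{i\alpha z}$. Insert a redundant smooth factor $w_1(z/Z)$. Mellin inversion writes $w(q/Q)$ as an integral of $(z/Z)^{iu}(\pi\sqrt{m/M})^{-iu}$ against a rapidly decaying function of $u$. We may therefore apply Lemma \ref{lem:kloos} with $|a_m|=H(m)/m$, for which $\|a\|_2\ll X^\ve$. We have
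\[
P\asymp1+\sqrt{M(x+l)}/Q.
\]
So $M^{1/2}\ll X^\ve P$, and $P\ll X^{1/3+\ve}$ by \eqref{eq:range}. The left side of \eqref{eq:goal} is therefore $O(X^\ve(P+l^{1/4}))$. This proves \eqref{eq:goal}, and hence \eqref{eq:smooth}.

\subsubsection{Removing the weight}
The function $W_0=\mathbf 1_{(0,X]}-W$ has bounded variation, and is supported on two intervals of length at most $2\Delta$. On any subinterval of these, the error in \eqref{eq:shortsum} is $O(X^{1/3+\ve})$. By \eqref{eq:cnf} and partial summation,
\[
\sum_nH(n)H(n+l)W_0(n)=\fc(l)\int W_0(x)\sqrt{x(x+l)}\,dx+O(X^{4/3+\ve}).
\]
The main term here differs from $\int W_0\varrho$ by $O(\Delta X^{1/2+\ve})=O(X^{7/6+\ve})$. Adding \eqref{eq:smooth}, we obtain
\[
C(X,l)=\int_0^X\varrho(x)\,dx+O(X^{4/3+\ve}).
\]
This is part (i), and completes the proof of Theorem \ref{thm3}.\qed

\begin{remark}
The zero-free half-plane $\re s>7/8$ announced in \cite{O} gives $T_R(n)\ll Y^\ve R^{-1/8+\ve}$ for every $n\leq X$. Taking $R=X^{8/5}$, one may then use any $\delta<1/5$ in Theorem \ref{thm3}(iii), whatever the value of $A$. None of our theorems depends on this.
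\end{remark}

\begin{thebibliography}{99}
\bibitem{BC} V. Blomer and A. Corbett, \emph{A symplectic restriction problem}, Math. Ann. \textbf{382} (2022), 1323--1424.
\bibitem{BS} E. Bombieri and W. M. Schmidt, \emph{On Thue's equation}, Invent. Math. \textbf{88} (1987), 69--81.
\bibitem{CI} F. Chamizo and H. Iwaniec, \emph{On the Gauss mean-value formula for class number}, Nagoya Math. J. \textbf{151} (1998), 199--208.
\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.
\bibitem{DI2} J.-M. Deshouillers and H. Iwaniec, \emph{An additive divisor problem}, J. London Math. Soc. \textbf{26} (1982), 1--14.
\bibitem{FT} M. Filaseta and O. Trifonov, \emph{On gaps between squarefree numbers II}, J. London Math. Soc. \textbf{45} (1992), 215--221.
\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.
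\bibitem{HB1} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.
\bibitem{HB2} D. R. Heath-Brown, \emph{Square-free values of $n^2+1$}, Acta Arith. \textbf{155} (2012), 1--13.
\bibitem{Hu} M. N. Huxley, \emph{Introduction to Kloostermania}, Banach Center Publ. \textbf{17} (1985), 217--306.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{J} M. Jutila, \emph{On mean values of $L$-functions and short character sums with real characters}, Acta Arith. \textbf{26} (1975), 405--410.
\bibitem{K} V. V. Kumaraswamy, \emph{On correlations between class numbers of imaginary quadratic fields}, Acta Arith. \textbf{185} (2018), 211--231; arXiv:1702.04708.
\bibitem{Me} T. Meurman, \emph{On the binary additive divisor problem}, in Number Theory (Turku, 1999), de Gruyter, 2001, 223--246.
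\bibitem{Mo} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. \textbf{227}, Springer, 1971.
\bibitem{O} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026.
\bibitem{P1} M. Pandey, \emph{Squarefree numbers in short intervals}, arXiv:2401.13981.
\bibitem{P2} M. Pandey, \emph{Squarefree numbers in short intervals: explicit and formalized}, arXiv:2608.06682.
\bibitem{R} T. Reuss, \emph{Pairs of $k$-free numbers, consecutive square-full numbers}, arXiv:1212.3150.
\bibitem{S} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. \textbf{152} (2000), 447--488.
\bibitem{T} B. Topacogullari, \emph{The shifted convolution of divisor functions}, Q. J. Math. \textbf{67} (2016), 331--363.
\bibitem{Wa} A. Walker, \emph{Self-correlations of Hurwitz class numbers}, arXiv:2402.01455.
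\bibitem{Wo} D. Wolke, \emph{Momente der Klassenzahlen III}, J. Number Theory \textbf{4} (1972), 523--531.
\bibitem{Z1} D. Zagier, \emph{Nombres de classes et formes modulaires de poids $3/2$}, C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975), 883--886.
\bibitem{Z2} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math. \textbf{627}, Springer, 1977, 105--169.
\end{thebibliography}

\end{document}
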